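# Bounded variable occurrence in the calculus of relations: a short proof of finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura proved that the calculus of relations has only finitely many inequivalent terms with a bounded number of variable occurrences and bounded dot-dagger alternation. His proof rests on 21 equations found by computer. We give a one-page counting proof. A separate elementary argument removes the bound on alternation, which answers a question he left open.

## 1. Statement and background

Fix a finite set of $p$ variables. *Terms* are built from the variables and the constants $\bot,\top,\mathsf I,\mathsf D$. The operations are complement, the four projections $\pi\colon\{1,2\}\to\{1,2\}$, and the four binary operations $\cup,\cap,\cdot,\dagger$.

A *structure* is a nonempty set $W$, finite or infinite, with a binary relation for each variable. The *value* of a term is a binary relation on $W$. The constants denote the empty, full, identity and inequality relations. Union, intersection and complement $\overline X$ have their usual meanings, and

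$$
\begin{aligned}
X\cdot Y&=\{(x,y):\exists z\ ((x,z)\in X\text{ and }(z,y)\in Y)\},\\
X\dagger Y&=\{(x,y):\forall z\ ((x,z)\in X\text{ or }(z,y)\in Y)\},\\
X^\pi&=\{(x_1,x_2):(x_{\pi(1)},x_{\pi(2)})\in X\}.
\end{aligned}
$$

The converse $X^\smile$ is the projection that swaps 1 and 2. Two terms are *equivalent* if they have the same value in every structure.

The *dot-dagger hierarchy* is defined as follows, with $L_n=\Sigma_n\cup\Pi_n$.

- $\Sigma_0=\Pi_0$ consists of the terms containing neither $\cdot$ nor $\dagger$.
- $\Sigma_{n+1}$ is the closure of $L_n$ under $\cup,\cap,\cdot$ and projections.
- $\Pi_{n+1}$ is the closure of $L_n$ under $\cup,\cap,\dagger$ and projections.

This is the definition in [1], with two redundant clauses omitted. Let $T_k$ be the set of terms with at most $k$ occurrences of variables. Occurrences of constants are not restricted. All these sets are closed under subterms.

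**Theorem A** (Nakamura [1]). *For all $n,k\ge0$, the set $\Sigma_n\cap T_k$ is finite up to equivalence.*

**The known proof.** To my knowledge, the only previous proof is the one in [1]. It uses normal forms for complement, projection and union to reduce the theorem to the finiteness of a four-generator monoid, over structures with at least five points. It then verifies 21 equations, found by a search with automated provers. Finally, an SMT or automaton computation shows that these equations reduce every word of length at least 29.

**What is new.** Section 2 is a complete proof of Theorem A that needs no normal forms, rewriting, computation or special treatment of small structures. We count values in one structure at a time, where symmetry gives the bound at once. From [1] we keep the idea of cutting a term where its variable occurrences separate or its alternation level drops. No result of [1] is assumed.

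Section 3, which is not needed for Theorem A, proves a stronger statement.

**Theorem B.** *For every $k\ge0$, the set $T_k$ is finite up to equivalence.*

It follows that the equational theory of $T_k$ is decidable (Section 4). This was left open in [1, Section 5].

## 2. Proof of Theorem A

The first lemma adapts the standard argument behind Mal'cev's criterion for locally finite varieties [2].

**Lemma 1.** *Let $T$ be a set of terms closed under subterms. Suppose there is a number $N$ such that, in each structure, the terms of $T$ take at most $N$ values. Then $T$ is finite up to equivalence.*

*Proof.* Given a structure, label these values by distinct numbers from $\{1,\dots,N\}$. Record the labels of the variables and constants in $T$, and the partial operations on labels induced by the operations of the calculus. Only finitely many records are possible, say $r$.

As $T$ is closed under subterms, the record determines the label of every term of $T$, by induction on the term. So structures with the same record satisfy the same equations between terms of $T$. Equivalence on $T$ can therefore be tested in at most $r$ fixed structures, and it has at most $N^r$ classes. ∎

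Now fix a set $W$. Call a relation on $W$ *invariant* if every permutation of $W$ preserves it. Whether a tuple belongs to an invariant relation depends only on which of its entries are equal. Pairs have 2 such equality patterns and quadruples have 15. Hence the invariant binary relations are $\bot,\top,\mathsf I,\mathsf D$, and there are at most $2^{15}$ invariant 4-ary relations. All operations of the calculus commute with permutations, so variable-free terms have invariant values.

Consider maps $F\colon\mathcal P(W^2)\to\mathcal P(W^2)$ that commute with all permutations of $W$. Call such a map *existential* if it preserves unions of nonempty families, and *universal* if it preserves intersections of nonempty families. Each class contains the identity and is closed under composition. For invariant $C$, the definitions give:

- $X\mapsto X^\pi$, $X\mapsto X\cup C$ and $X\mapsto X\cap C$ are both existential and universal;
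- $X\mapsto X\cdot C$ and $X\mapsto C\cdot X$ are existential;
- $X\mapsto X\dagger C$ and $X\mapsto C\dagger X$ are universal.

The second lemma uses the familiar fact that a union-preserving operator is determined by its action on atoms and zero (cf. [3]).

**Lemma 2.** *There are at most $2^{17}$ existential maps and at most $2^{17}$ universal maps.*

*Proof.* An existential map satisfies
$$F(X)=F(\varnothing)\cup\bigcup_{(u,v)\in X}F(\{(u,v)\}).$$
It is thus determined by the two relations
$$F(\varnothing)\qquad\text{and}\qquad\{(u,v,x,y):(x,y)\in F(\{(u,v)\})\}.$$
Both are invariant, so there are at most $4\cdot2^{15}$ possibilities. If $F$ is universal, then $X\mapsto\overline{F(\overline X)}$ is existential and determines $F$. ∎

**Proof of Theorem A.** By Lemma 1, it suffices to bound the number of values of $L_n\cap T_k$ in a structure by a number $N(n,k)$ independent of the structure. We use induction on $n+k$.

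If $k=0$, there are at most four values.

If $n=0$, membership of $(x,y)$ in the value of a term is a Boolean function of $4p+1$ statements: $x=y$, and $a(x,x)$, $a(x,y)$, $a(y,x)$, $a(y,y)$ for each variable $a$. So there are at most $2^{2^{4p+1}}$ values.

Let $n,k\ge1$. Let $U$ be the set of values of the following terms:

- the terms in $L_{n-1}\cap T_k$;
- the terms $s*u$, where $s,u\in L_n\cap T_{k-1}$ and $*$ is a binary operation.

We claim that every $t\in\Sigma_n\cap T_k$ has value $F(R)$ for some existential $F$ and some $R\in U$. Argue by induction on $t$. If $t\in L_{n-1}$, or if $t=s*u$ with variables occurring in both $s$ and $u$, then the value of $t$ lies in $U$. Otherwise $t$ is $s^\pi$, $s*c$ or $c*s$, where $s\in\Sigma_n\cap T_k$, the term $c$ is variable-free, and $*\in\{\cup,\cap,\cdot\}$. The value of $t$ is then the image of the value of $s$ under an existential map. Existential maps are closed under composition, so the claim follows.

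The same argument applies to $\Pi_n\cap T_k$, with $\dagger$ and universal maps. By Lemma 2 we may take
$$N(n,k)=2^{18}\bigl(N(n-1,k)+4N(n,k-1)^2\bigr).\qquad∎$$

## 3. Removing the bound on alternation

For a nonempty set $W$, let $M$ be the monoid of maps on $\mathcal P(W^2)$ generated by complement, the projections, and the maps $X\mapsto X*C$ and $X\mapsto C*X$. Here $C$ is any constant and $*$ is any of the four binary operations. The following takes the place of Lemma 2.

**Proposition 3.** *For every $R\subseteq W^2$, the set $\{F(R):F\in M\}$ has at most $2^{324}$ elements.*

**Proof of Theorem B from Proposition 3.** We bound the number of values of $T_k$ in any structure by a number $N(k)$, starting with $N(0)=4$.

For $k\ge1$, let $U$ consist of the values of the variables, the constants, and the terms $s*u$ with $s,u\in T_{k-1}$. Any other term of $T_k$ has the form $\overline s$, $s^\pi$, $s*c$ or $c*s$, with $c$ variable-free. By induction on terms, every value of $T_k$ is therefore $F(R)$ for some $F\in M$ and $R\in U$. Take
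$$N(k)=2^{324}\bigl(p+4+4N(k-1)^2\bigr)$$
and apply Lemma 1. ∎

It remains to prove Proposition 3. If $|W|\le3$, there are at most $2^9$ relations in all. So assume $|W|\ge4$.

### 3.1. Generators

*Row $x$* of a relation $X$ is $\{y:(x,y)\in X\}$, and *column $y$* is $\{x:(x,y)\in X\}$. Put
$$\rho(X)=\overline{X\cdot\mathsf D}.$$
Then $(x,y)\in\rho(X)$ exactly when row $x$ of $X$ is contained in $\{y\}$. So $\rho$ keeps singleton rows, turns empty rows into $W$, and empties all other rows.

Let $B$ be the set of maps
$$X\mapsto(X'\cap C)\cup C',$$
where $X'$ is a fixed one of the expressions $X,\ \overline X,\ X^\smile,\ \overline X^\smile$, and $C,C'$ are constants. Then $|B|\le64$. The set $B$ contains the identity. It is closed under following a map by complement, converse, or union or intersection with a constant. Hence it is a monoid.

Every generator of $M$ is a composite of $\rho$ and members of $B$. For right multiplication by a constant, use
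$$X\cdot\bot=\bot,\qquad X\cdot\mathsf I=X,\qquad X\cdot\mathsf D=\overline{\rho(X)},\qquad X\cdot\top=(X\cdot\mathsf D)\cdot\mathsf D.$$
For left multiplication and dagger, use $C\cdot X=(X^\smile\cdot C)^\smile$ and $X\dagger Y=\overline{\overline X\cdot\overline Y}$. The four projections of $X$ are $X$, $X^\smile$, $(X\cap\mathsf I)\cdot\top$ and $\top\cdot(X\cap\mathsf I)$.

Form a directed graph on $\mathcal P(W^2)$ with edges
$$X\longrightarrow\rho(b(X))\qquad(b\in B).$$
Every $F(R)$ with $F\in M$ has the form $b(X)$, where $b\in B$ and $X$ is reachable from $R$. We will bound the number of reachable relations.

Call a relation *thin* if each row is empty, a singleton, or $W$. Every edge ends at a thin relation.

An *arrow* of a relation is a pair $(x,y)$ with $x\ne y$ such that row $x$ is $\{y\}$. Its *head* is $y$. Call a relation *wide* if its arrows have at least four distinct heads, and *narrow* otherwise. Note that $Y$ and $\rho(Y)$ have the same arrows.

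### 3.2. Narrow relations have many symmetries

**Lemma 4.** *At most $2^{90}$ relations are reachable from a thin narrow relation $X$.*

*Proof.* Give each of the at most three heads its own colour. Colour every other point $x$ according to whether its row is $\varnothing$, $W$, $\{x\}$, or $\{y\}$ for a particular head $y$. This uses at most nine colours.

Every colour-preserving permutation fixes the heads and preserves $X$. It therefore preserves every relation reachable from $X$. The group of these permutations has at most $9^2$ orbits on off-diagonal pairs and at most $9$ on diagonal pairs. Each reachable relation is a union of these orbits. ∎

### 3.3. Paths through wide relations are short

**Lemma 5.** *Let $X$ be thin and $b\in B$, and suppose that $Y=b(X)$ is wide. Then one of the following holds:*

1. *$Y$ is $X$ or $X\cap\mathsf D$;*
2. *$X$ is a partial function, and $Y$ is $X^\smile$ or $X^\smile\cap\mathsf D$.*

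*Proof.* Write $Y=(X'\cap C)\cup C'$. Choose four arrows $(x_i,y_i)$ of $Y$ with distinct heads. The $x_i$ are then distinct too.

Row $x_1$ shows that $Y$ omits a diagonal pair and an off-diagonal pair, so $C'=\bot$. It also shows that $Y$ contains an off-diagonal pair, so $C\supseteq\mathsf D$. Thus $Y$ is $X'$ or $X'\cap\mathsf D$.

Each column of $Y$ omits at least three of the $x_i$. Since $X'$ and $Y$ agree off the diagonal, we obtain:

- (a) row $x_1$ of $X'$ has one or two points;
- (b) each column of $X'$ omits at least two points.

Consider the four choices of $X'$.

- If $X'=X$, conclusion 1 holds.
- If $X'=X^\smile$, then by (b) no row of $X$ is $W$. As $X$ is thin, it is a partial function, and conclusion 2 holds.
- If $X'=\overline X$, each row of $X'$ is empty or omits at most one point. As $|W|\ge4$, this contradicts (a).
- If $X'=\overline X^\smile$, then by (b) each row of $X$ has at least two points, and so is $W$. Thus $X'$ is empty, contradicting (a). ∎

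**Lemma 6.** *A path whose vertices are distinct, thin and wide has at most 36 vertices.*

*Proof.* For each edge $X\to Z$ of the path, choose $b\in B$ with $Z=\rho(b(X))$. Then $b(X)$ is wide, so Lemma 5 applies. Call the edge *straight* if conclusion 1 holds, and a *turn* otherwise.

A straight edge acts on rows as follows.

| Row $x$ of $X$ | $\{y\}$, $y\ne x$ | $\varnothing$ | $W$ | $\{x\}$ |
|---|---|---|---|---|
| Row $x$ of $\rho(X)$ | $\{y\}$ | $W$ | $\varnothing$ | $\{x\}$ |
| Row $x$ of $\rho(X\cap\mathsf D)$ | $\{y\}$ | $W$ | $\varnothing$ | $W$ |

Consider a run of consecutive straight edges. The arrows stay fixed. The rows that began as $\varnothing$ or $W$ depend only on the parity of the number of steps. At any stage, the rows that began as $\{x\}$ are all unchanged, all empty, or all equal to $W$. So the run has at most $2\cdot3=6$ vertices.

It remains to show that there are at most five turns. Let $\operatorname{sg}(X)$ be the partial function formed by the singleton rows of $X$.

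- Along a straight edge, the table shows that $\operatorname{sg}(Z)$ is $\operatorname{sg}(X)$ or $\operatorname{sg}(X)\cap\mathsf D$.
- Along a turn, $X=\operatorname{sg}(X)$, and $\operatorname{sg}(Z)$ is $\operatorname{sg}(X^\smile)$ or $\operatorname{sg}(X^\smile\cap\mathsf D)$.

If there is a turn, let $g$ be the value of $\operatorname{sg}$ just after the first one. It is contained in the converse of a partial function, so it is injective. The set
$$G=\{g,\ g^\smile,\ g\cap\mathsf D,\ g^\smile\cap\mathsf D\}$$
therefore consists of partial functions, each fixed by $\operatorname{sg}$. It is closed under converse and under intersection with $\mathsf D$. By the two rules above, $\operatorname{sg}$ stays in $G$ for the rest of the path.

Every later turn thus starts at a vertex $X=\operatorname{sg}(X)\in G$. The vertices are distinct, so there are at most four later turns. The turns cut the path into at most six runs, each with at most six vertices. ∎

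**Proof of Proposition 3.** On a shortest path from $R$ to a reachable relation, the vertices are distinct, and all but possibly the first are thin. If the path has at least 37 edges, then by Lemma 6 it meets a thin narrow relation within 37 steps.

So every relation reachable from $R$ either lies within distance 37 of $R$, or is reachable from a thin narrow relation within that distance. Fewer than $64^{38}$ relations lie within that distance. By Lemma 4, at most $64^{38}\cdot2^{90}$ relations are reachable. Applying a final member of $B$ gives at most $64^{39}\cdot2^{90}=2^{324}$ relations. ∎

## 4. Decidability and complexity

The algorithmic consequences follow from finiteness as in [1]. We use two results of Buss [4]: every parenthesis context-free language is in ALOGTIME, and evaluating Boolean sentences is ALOGTIME-complete under DLOGTIME reductions. ALOGTIME equals DLOGTIME-uniform $\mathrm{NC}^1$ [5].

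**Corollary 7.** *Fix $n$ and $k$, and let $T$ be $\Sigma_n\cap T_k$ or $T_k$. Equivalence of terms of $T$ is decidable. For fully bracketed input, it is complete for DLOGTIME-uniform $\mathrm{NC}^1$ under DLOGTIME reductions.*

*Proof.* Equivalence is a congruence with finitely many classes on $T$, and $T$ is closed under subterms. So a fixed finite table computes the class of a term of $T$ from the leaves upward. This gives decidability.

Membership in $T$ is also computed from the leaves upward with finitely many states. Hence the fully bracketed valid equations between terms of $T$ form a parenthesis language, which gives the upper bound.

For hardness, read a Boolean sentence as a variable-free term of $\Sigma_0$. The sentence is true exactly when this term is equivalent to $\top$. ∎

As in [1], the algorithm depends on the fixed parameters. No single algorithm works for all $T_k$, because the full equational theory is undecidable already with one variable (see [1]).
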